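\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\F{\EuScript{F}}
\def\G{\EuScript{G}}
\def\M{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\cR{\mathcal{R}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}
\def\Mat{\operatorname{Mat}}
\def\Id{\mathrm{Id}}
\def\e{\epsilon}
\def\QED{\hfill$\square$}

\begin{document}

\title[Cohomology of cocycles with a stable holonomy]
{Cohomology of cocycles with a stable holonomy \\ over hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

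\begin{abstract}
We consider H\"older continuous $GL(d,\R)$-valued cocycles over a hyperbolic system. We show that if a cocycle $\A$ has a H\"older stable holonomy, for example if it is fiber bunched or locally constant, then {\em every} H\"older cocycle with the same periodic data is H\"older cohomologous to $\A$. The second cocycle may have arbitrarily small H\"older exponent and is not assumed to be bunched or to have holonomies. The fiber bunching threshold is sharp for this property. We also study how regular a conjugacy of the periodic data of two fiber bunched cocycles must be to imply cohomology. H\"older continuity with any exponent on an open set is sufficient. At a single point, which need not be periodic, we find the sharp modulus of continuity. Continuity on the whole space is not sufficient. The main tool is a Liv\v{s}ic theorem for invariant sections of a linear cocycle.
\end{abstract}

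\maketitle


\section{Introduction}

A cocycle records products of group elements along the orbits of a dynamical system, and cohomology is the natural equivalence for such products. Over a hyperbolic system, a basic problem is to recognize cohomology from the products along periodic orbits. We study this problem for pairs of matrix-valued cocycles. The theorems are formulated for Anosov diffeomorphisms, and they hold equally for hyperbolic sets and shifts of finite type.

\begin{definition}
Let $f$ be a homeomorphism of a compact metric space $\M$. A continuous map $x\mapsto \A_x\in GL(d,\R)$ generates the {\em cocycle} $\A$ over $f$ given by
$$
\A^0_x=\Id,\qquad \A^n_x=\A_{f^{n-1}x}\cdots\A_x,\qquad \A^{-n}_x=(\A^n_{f^{-n}x})^{-1},\qquad n\in\N.
$$
Cocycles $\A$ and $\B$ are (continuously, H\"older) {\em cohomologous} if there is a (continuous, H\"older) map $C:\M\to GL(d,\R)$, called a {\em conjugacy}, such that $\A_x=C(fx)\,\B_x\,C(x)^{-1}$ for all $x$.
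\end{definition}

\begin{definition}
Cocycles $\A$ and $\B$ have {\em conjugate periodic data} if to each periodic point $p$ one can assign $C(p)\in GL(d,\R)$ so that
\begin{equation}\label{per}
\A^n_p=C(p)\,\B^n_p\,C(p)^{-1}\quad\text{whenever }f^np=p.
\end{equation}
They have {\em equal periodic data} if this holds with $C(p)=\Id$.
\end{definition}

Liv\v{s}ic \cite{Liv1,Liv2} proved that periodic data determine H\"older cocycles with values in an abelian group up to cohomology. For matrix cocycles, Kalinin \cite{K11} settled the case when one of the two cocycles is the identity. Pairs of cocycles with equal periodic data were treated by Parry \cite{Pa} for compact groups, by Schmidt \cite{Sch} under bounded distortion, and by Sadovskaya \cite{S15} and Backes \cite{Ba} under fiber bunching. The theorem in \cite{S15} states that if $\A$ and $\B$ are $\beta$-H\"older, have equal periodic data, and $\A$ is fiber bunched with respect to the exponent $\beta$, then they are $\beta$-H\"older cohomologous.

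Conjugacy of the periodic data does not suffice, even with bounded $C(p)$ \cite{S13}. For fiber bunched cocycles it does suffice if $C(p)$ is $\beta$-H\"older at a fixed point \cite{S15} or at a periodic point \cite{S17}. Recently Kalinin and Sadovskaya \cite{KS26} obtained cohomology when $C(p)$ is H\"older at a periodic point and the periodic exponents are sufficiently close to constant. In particular, their result covers all constant cocycles. For $GL(2,\R)$-valued cocycles with one Lyapunov exponent, continuity of $C(p)$ at one point is enough \cite{S13}.

In the results based on fiber bunching, the regularity of $\B$ and of $C(p)$ is tied to the growth of $\A$. One shows that $\B$ is also bunched, and then assembles the conjugacy from the stable and unstable holonomies of both cocycles. This is a real restriction. For instance, if $C(p)$ is H\"older on all of $\M$ but with a small exponent, then conjugating $\B$ by $C$ gives a cocycle which need not be bunched, and the theorem on equal periodic data does not apply.

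Our main result removes this restriction. We need only one holonomy, for only one of the cocycles, and the other cocycle is an arbitrary H\"older one. Instead of constructing the conjugacy from holonomies, we show that $\A_x^{-1}\B_x$ takes values in a finite-dimensional algebra, the H\"older centralizer of $\A$, and apply Kalinin's theorem in that algebra. We also obtain two results for conjugate periodic data, and examples showing that the assumptions are sharp. Centralizers and the comparison of stable and unstable constructions at homoclinic points are used in \cite{S15}, and the homoclinic method goes back to \cite{Pa,Sch}. The new ingredient is an extension of invariant sections by means of an affine bundle whose linear part is uniformly contracted.

The results are stated in Section \ref{results}, and other base systems are discussed in Section \ref{settings}. Section \ref{proofs} contains the proofs and Section \ref{examples} the examples.


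\section{Statement of results}\label{results}

\noindent{\bf Anosov diffeomorphisms.} For an Anosov diffeomorphism $f$ with invariant splitting $E^s\oplus E^u$ we fix a Riemannian metric and positive continuous functions $\nu,\hat\nu$ such that
\begin{equation}\label{anosov}
\|Df_x(v^s)\|<\nu(x)<1<\hat\nu(x)<\|Df_x(v^u)\|
\end{equation}
for unit vectors $v^s\in E^s(x)$ and $v^u\in E^u(x)$. We write $\nu^n_x$ and $\hat\nu^n_x$ for the products of these functions over $x,\dots,f^{n-1}x$. The stable and unstable leaves are denoted by $W^s(x)$ and $W^u(x)$, and the local leaves by $W^s_{loc}(x)$ and $W^u_{loc}(x)$.

\vskip.2cm
\noindent{\bf Standing assumptions.} {\it The map $f$ is a transitive $C^2$ Anosov diffeomorphism of a compact connected manifold $\M$, and $\A$, $\B$ are H\"older $GL(d,\R)$-valued cocycles over $f$. Unless an exponent is specified, ``H\"older'' means H\"older with some positive exponent, which may be different for different objects.}
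\vskip.2cm

We use the metric $d(A,B)=\|A-B\|+\|A^{-1}-B^{-1}\|$ on $GL(d,\R)$ and denote the distortion of a cocycle by $K_\A(x,n)=\|\A^n_x\|\cdot\|(\A^n_x)^{-1}\|$.

\begin{definition}
A $\beta$-H\"older cocycle $\A$ is {\em fiber bunched} if for some $L$ and $\theta<1$, and for all $x\in\M$ and $n\in\N$,
\begin{equation}\label{bunched}
K_\A(x,n)\,(\nu^n_x)^\beta\le L\theta^n\quad\text{and}\quad K_\A(x,n)\,(\hat\nu^n_x)^{-\beta}\le L\theta^n.
\end{equation}
\end{definition}

\begin{definition}
A {\em H\"older stable holonomy} for $\A$ is a family of matrices $H_{x,y}\in GL(d,\R)$, where $y\in W^s(x)$, such that
\begin{itemize}
\item[(H1)] $H_{x,x}=\Id$ and $H_{y,z}H_{x,y}=H_{x,z}$;
\item[(H2)] $\A_yH_{x,y}=H_{fx,fy}\,\A_x$;
\item[(H3)] $(x,y)\mapsto H_{x,y}$ is H\"older on $\{(x,y):y\in W^s_{loc}(x)\}$.
\end{itemize}
A H\"older unstable holonomy is defined in the same way using $W^u$.
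\end{definition}

The first inequality in \eqref{bunched} alone gives a H\"older stable holonomy, see Section~\ref{prelim}. Unlike fiber bunching, existence of such a holonomy is preserved by direct sums, tensor products, and H\"older cohomology. It puts no bound on the distortion: all constant cocycles have one, and so do all locally constant cocycles over a shift.

\begin{theorem}\label{main}
Suppose that $\A$ has a H\"older stable or unstable holonomy, for example, that $\A$ is fiber bunched. Then every H\"older cocycle $\B$ with the same periodic data is H\"older cohomologous to $\A$. If $\A$ and $\B$ take values in a closed subgroup $G_0$ of $GL(d,\R)$, then the conjugacy can be chosen with values in $G_0$.
\end{theorem}

If $C(p)$ in \eqref{per} is H\"older on the set of periodic points, then it extends to $\M$, and the theorem applies to $\A$ and $C(fx)\B_xC(x)^{-1}$. This gives the following.

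\begin{corollary}\label{iff}
Suppose that $\A$ has a H\"older stable or unstable holonomy. A H\"older cocycle $\B$ is H\"older cohomologous to $\A$ if and only if their periodic data are conjugate by a H\"older function $C(p)$.
\end{corollary}

When both cocycles have a holonomy, a local assumption is enough.

\begin{theorem}\label{open}
Suppose that $\A$ and $\B$ have H\"older stable holonomies. Let $O\subset\M$ be a non-empty open set, and let $C:O\to GL(d,\R)$ be a H\"older function satisfying \eqref{per} for all periodic points $p\in O$. Then for each $z\in O$ there is a unique H\"older conjugacy between $\A$ and $\B$ whose value at $z$ is $C(z)$.
\end{theorem}

If $\A$ is fiber bunched and $\B$ is $\beta$-H\"older with conjugate periodic data, then $\B$ is fiber bunched as well \cite[Proposition 2.3]{S15}. So in this case H\"older continuity of $C(p)$ on an open set, with any exponent, implies cohomology. We do not estimate the exponent of the conjugacy in Theorems \ref{main} and \ref{open}. The next result gives the exponent $\beta$ under an assumption at one arbitrary point. By a {\em modulus} we mean a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

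\begin{theorem}\label{point}
Let $\A$ and $\B$ be $\beta$-H\"older cocycles with conjugate periodic data, and let $\A$ be fiber bunched. Suppose that there are a point $z\in\M$, a matrix $C_z\in GL(d,\R)$, and a modulus $\omega$ such that $d(C(p),C_z)\le\omega(\dist(p,z))$ for all periodic points $p$ near $z$, and
\begin{equation}\label{rate}
K_\A(z,n)\,\omega(1/\hat\nu^n_z)\to0\quad\text{and}\quad
K_\A(z,-n)\,\omega(\nu^n_{f^{-n}z})\to0\quad\text{as }n\to\infty.
\end{equation}
Then $\A$ and $\B$ are $\beta$-H\"older cohomologous.
\end{theorem}

For $\omega(t)=ct^\beta$, condition \eqref{rate} holds at every $z$ by \eqref{bunched}. Thus the fixed point in \cite[Theorem 2.4]{S15} can be replaced by any point of $\M$, as far as existence of a conjugacy is concerned. If $K_\A(z,n)$ is bounded for $n\in\Z$, then it suffices that $C(p)$ has a limit at $z$.

The following examples show the limits of these results. The metric $d_\nu$ on a shift is recalled in Section \ref{settings}.

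\begin{proposition}\label{sharp}
In each of the following cases there are cocycles $\A$ and $\B$ with the listed properties which are not continuously cohomologous.
\begin{itemize}
\item[(a)] The base is the full shift on two symbols with metric $d_\nu$, and $\kappa>1$ is given. The cocycles take values in $SL(2,\R)$ and have equal periodic data, $\B$ is H\"older, and $\A$ is Lipschitz with $K_\A(x,n)\le\nu^{-\kappa|n|}$ for all $x$ and $n$.
\item[(b)] The base is any transitive Anosov diffeomorphism. The cocycles are Lipschitz, fiber bunched, and $SL(6,\R)$-valued, and \eqref{per} holds with a function $C$ which is continuous on all of $\M$.
\item[(c)] The base is the full shift on three symbols, and $0<\alpha<1$ is given. The cocycles are Lipschitz, fiber bunched, and $GL(2,\R)$-valued. They satisfy all assumptions of Theorem \ref{point} at a fixed point with $\omega(t)=ct^\alpha$, except that the sequences in \eqref{rate} are only bounded.
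\end{itemize}
\end{proposition}

For $\kappa<1$ the bound in (a) implies fiber bunching, so the threshold $\kappa=1$ is sharp for Theorem \ref{main}. We do not decide the case $\kappa=1$. Part (b) shows that H\"older continuity cannot be weakened to continuity in Corollary \ref{iff} and Theorem \ref{open}. Part (c) shows that \eqref{rate} is sharp, and that the open set in Theorem \ref{open} cannot be replaced by a point.

Theorems \ref{main} and \ref{open} follow from a Liv\v{s}ic theorem for sections. A map $s$ from an $f$-invariant set to $\R^m$ is an {\em invariant section} of a $GL(m,\R)$-valued cocycle $\F$ if $\F_xs(x)=s(fx)$.

\begin{theorem}\label{sections}
Let $\F$ be a H\"older $GL(m,\R)$-valued cocycle with a H\"older stable holonomy, and let $\cS$ be the space of its H\"older invariant sections on $\M$.
\begin{itemize}
\item[(a)] A non-zero element of $\cS$ vanishes nowhere. In particular, $\dim\cS\le m$.
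\item[(b)] Let $O\subset \M$ be open, and let $v:O\to\R^m$ be a H\"older function such that $\F^n_pv(p)=v(p)$ whenever $p=f^np\in O$. Then there is a H\"older map $x\mapsto s_x$ from $O$ to $\cS$ such that $v(x)=s_x(x)$.
\end{itemize}
\end{theorem}


\section{Other settings}\label{settings}

The proofs use only the properties of the base listed in Section \ref{prelim}. Hence all the theorems above also hold for the following systems, see \cite{KH} for background.

\vskip.2cm
\noindent{\bf 1. Hyperbolic sets.} We may take for $f$ the restriction of a diffeomorphism to a topologically mixing locally maximal hyperbolic set. The leaves are then replaced by their intersections with this set.

\vskip.2cm
\noindent{\bf 2. Shifts of finite type.} We may take for $f$ a mixing two-sided shift of finite type with the metric $d_\nu(x,y)=\nu^{\min\{|i|\,:\,x_i\ne y_i\}}$, where $0<\nu<1$. Here $W^s_{loc}(x)$ consists of the sequences that agree with $x$ for $i\ge0$, and $W^u_{loc}(x)$ of those that agree with $x$ for $i\le 0$. The functions $\nu$ and $\hat\nu$ are the constants $\nu$ and $1/\nu$.

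Suppose that $\A_x$ is H\"older and depends only on the coordinates $x_i$ with $i\ge-k$. For $y\in W^s(x)$ the sequence $(\A^n_y)^{-1}\A^n_x$ is eventually constant, and its limit is a H\"older stable holonomy. So Theorem \ref{main} applies to every such cocycle, with no bunching assumption, and $\B$ may depend on all coordinates.


\section{Proofs}\label{proofs}

\subsection{Preliminaries}\label{prelim}
The letter $c$ denotes positive constants whose value may change. We fix $\lambda<1$ which bounds from above the rates of contraction of local stable leaves under $f$ and of local unstable leaves under $f^{-1}$. For nearby $x$ and $y$, the point $[x,y]=W^s_{loc}(x)\cap W^u_{loc}(y)$ is H\"older in $(x,y)$ and lies within $c\dist(x,y)$ of both points. We use expansivity, density of periodic points, shadowing, specification, and the Closing Lemma \cite{KH}: if $\delta=\dist(x,f^nx)$ is small, then there is $p=f^np$ with
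\begin{equation}\label{closing}
\dist(f^ip,f^ix)\le c\,\delta\,\lambda^{\min\{i,\,n-i\}},\qquad 0\le i\le n.
\end{equation}
Let $W^s_r(x)$ and $W^u_r(x)$ be the open balls of radius $r$ in the local leaves. Since $f$ is topologically mixing, for any $r,\e>0$ and all large $n$,
\begin{equation}\label{dense}
f^n(W^u_r(x))\ \text{ and }\ f^{-n}(W^s_r(x))\ \text{ are $\e$-dense for every }x.
\end{equation}
In particular, all leaves are dense, and every stable leaf meets every unstable leaf.

Given $y\in W^s(x)$, we fix a large $N$ and for $x'$ near $x$ define the {\em continuation} of $y$ by
\begin{equation}\label{cont}
y(x')=f^{-N}[f^Nx',f^Ny]\in W^s(x')\cap W^u_{loc}(y).
\end{equation}
It is H\"older in $x'$, and $y(x)=y$. If $H$ is a H\"older stable holonomy, then $H_{y(x'),x'}$ is H\"older in $x'$ by (H2) and (H3).

\begin{theorem}\cite[Theorems 1.1 and 1.3]{K11}\label{kalinin}
Let $\F$ be a H\"older $GL(m,\R)$-valued cocycle over $f$.
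\begin{itemize}
\item[(a)] If $\F^n_p=\Id$ whenever $f^np=p$, then $\F_x=P(fx)P(x)^{-1}$ for a H\"older map $P:\M\to GL(m,\R)$.
\item[(b)] If the spectral radius of $\F^n_p$ is at most $\rho^n$ whenever $f^np=p$, then for each $\theta>\rho$ there is $c$ such that $\|\F^n_x\|\le c\,\theta^n$ for all $x\in\M$ and $n\in\N$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{interp}
Suppose that $\sup\|g-g_n\|\le c\,\theta^n$, where $\theta<1$, and that $g_n$ is $\gamma$-H\"older with constant $c\Lambda^n$, where $\Lambda\ge 1$. Then $g$ is H\"older.
\end{lemma}

\begin{proof}
We have $\|g(x)-g(y)\|\le2c\,\theta^n+c\Lambda^n\dist(x,y)^\gamma$. Take $n$ for which $(\theta/\Lambda)^n$ is comparable to $\dist(x,y)^\gamma$.
\end{proof}

Suppose that the first inequality in \eqref{bunched} holds. By \cite[Proposition 4.4]{S15} and its proof, the limit $H^s_{x,y}=\lim\,(\A^n_y)^{-1}\A^n_x$ exists and satisfies (H1) and (H2). Moreover, for $y\in W^s_{loc}(x)$,
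\begin{equation}\label{hol}
\|H^s_{x,y}-\Id\|\le c\dist(x,y)^\beta\quad\text{and}\quad\|H^s_{x,y}-(\A^n_y)^{-1}\A^n_x\|\le c\,\theta^n.
\end{equation}
The H\"older constant of $(x,y)\mapsto(\A^n_y)^{-1}\A^n_x$ grows at most exponentially, so (H3) follows from Lemma \ref{interp}, see also \cite{KS16}. The second inequality in \eqref{bunched} gives an unstable holonomy $H^u$ with the corresponding properties.


\subsection{Extension of invariant sections}
For a periodic point $q$ we set
$$
Q^s=\bigcup_iW^s(f^iq)\quad\text{and}\quad Q^u=\bigcup_iW^u(f^iq).
$$
We call an invariant section on $Q^s\cup Q^u$ {\em leafwise H\"older} if, for some $\gamma>0$, it is $\gamma$-H\"older on each local stable leaf in $Q^s$ and on each local unstable leaf in $Q^u$. The H\"older constants may depend on the local leaf.

\begin{proposition}\label{extension}
Let $\F$ be a H\"older cocycle with a H\"older stable holonomy $H$, and let $s$ be a leafwise H\"older invariant section on $Q^s\cup Q^u$. Then there is a H\"older invariant section $\bar s$ on $\M$ which equals $s$ on $Q^u$. Either $\bar s$ vanishes nowhere or it is identically zero.
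\end{proposition}

\begin{proof}
We decrease $\gamma$ so that it is also a H\"older exponent of $H$.

\vskip.1cm
\noindent{\it Step 1: an invariant affine bundle.} For $x\in\M$, let $L_x$ be the affine span of
$$
\{\,H_{y,x}\,s(y):\ y\in W^s(x)\cap Q^u\,\},
$$
and let $E_x=L_x-L_x$ be the parallel linear subspace. By (H1) and (H2),
$$
\F_xL_x=L_{fx}\quad\text{and}\quad H_{x,x'}L_x=L_{x'}\ \text{ for }x'\in W^s(x).
$$
Let $l=\dim L_x$, and choose $y_0,\dots,y_l\in W^s(x)\cap Q^u$ for which the points $H_{y_j,x}s(y_j)$ are affinely independent. Using the continuations \eqref{cont}, we set
\begin{equation}\label{frame}
\sigma_j(x')=H_{y_j(x'),x'}\,s(y_j(x'))\in L_{x'}.
\end{equation}
These functions are H\"older and affinely independent near $x$. Hence the set where $\dim L$ is maximal is open. Since $\dim L$ is constant along stable leaves, and each of them is dense, this set is $\M$. Thus $L$ and $E$ have constant dimension, and by \eqref{frame} they are H\"older. The same argument shows that the {\em linear} span of $L_x$ has constant dimension.

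\vskip.1cm
\noindent{\it Step 2: $E$ is uniformly contracted.} Let $p=f^kp$ be any periodic point. We claim that the spectral radius of $T=\F^k_p|E_p$ is at most $\lambda^{\gamma k}$. Take $z\in W^u(p)\cap W^s(q)$ and set $x_n=f^{-nk}z$, so that $x_n\to p$. Let $\sigma_j$ be the functions \eqref{frame} near $p$. For large $n$, the point $z_j=f^{nk}(y_j(x_n))$ lies in $W^s_{loc}(z)$ within distance $c\lambda^{nk}$ of $z$. As $s$ is invariant and is $\gamma$-H\"older on $W^s_{loc}(z)$,
$$
\F^{nk}_{x_n}\sigma_j(x_n)=H_{z_j,z}\,s(z_j)=s(z)+O(\lambda^{\gamma nk}).
$$
The differences $\sigma_j-\sigma_0$ form a continuous frame of $E$ near $p$. Therefore
\begin{equation}\label{contr}
\|\F^{nk}_{x_n}|E_{x_n}\|\le c\,\lambda^{\gamma nk},
\end{equation}
where $c$ may depend on $p$, but $\gamma$ does not. For large $n$, let $T_n$ be the matrix of $\F^k:E_{x_n}\to E_{x_{n-1}}$ in this frame. Then $T_n\to T$, and $\|T_{n_0}\cdots T_n\|\le c\lambda^{\gamma nk}$ by \eqref{contr}.

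Suppose that $T$ has an eigenvalue of modulus greater than $\lambda^{\gamma k}$. Then there are $\rho>\lambda^{\gamma k}$, a norm, and a cone which the transpose $T^t$ maps strictly inside itself, expanding its vectors by a factor greater than $\rho$. The same holds for $T_n^t$ when $n$ is large. Since all $T_n$ are invertible, $\|T_n^t\cdots T_{n_0}^t\|\ge c\rho^n$. This contradiction proves the claim.

Let $\pi_x$ be the orthogonal projection onto $E_x$. The H\"older cocycle
$$
\hat\F_x=\F_x\pi_x+\e\,(\Id-\pi_{fx})\,\F_x\,(\Id-\pi_x)
$$
is invertible, preserves $E$ and $E^\perp$, and equals $\F$ on $E$. For small $\e>0$, its norm on $E^\perp$ is at most $\lambda^\gamma$. Theorem \ref{kalinin}(b) applied to $\hat\F$ gives $\theta<1$ such that
\begin{equation}\label{unif}
\|\F^n_x|E_x\|\le c\,\theta^n\quad\text{for all }x\in\M\text{ and }n\in\N.
\end{equation}

\vskip.1cm
\noindent{\it Step 3: the section.} We use the standard invariant section argument, cf.\ \cite{HPS}. Let $\sigma(x)$ be the point of $L_x$ closest to the origin, and let $s_n(x)=\F^n_{f^{-n}x}\sigma(f^{-n}x)\in L_x$. The difference $s_{n+1}(x)-s_n(x)$ is the image under $\F^n$ of a bounded vector in $E$, so it is $O(\theta^n)$. Hence $s_n$ converges to an invariant section $\bar s$ of $L$, which is H\"older by Lemma \ref{interp}. If $x\in Q^u$, then $s(f^{-n}x)$ belongs to $L_{f^{-n}x}$ and is bounded as $n\to\infty$. Applying \eqref{unif} to $s(f^{-n}x)-\bar s(f^{-n}x)$ shows that $s(x)=\bar s(x)$.

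Finally, suppose that $\bar s(x)=0$ for some $x$. Then $L_x$ coincides with its linear span. By Step 1 this is true at every point, so $L=E$. Thus $\bar s$ is a bounded invariant section of $E$, and \eqref{unif} gives $\bar s\equiv0$.
\end{proof}


\subsection{Proof of Theorem \ref{sections}}
(a) Let $s\in\cS$. We apply Proposition \ref{extension} to its restriction to $Q^s\cup Q^u$ for some periodic point $q$. Since $Q^u$ is dense, $\bar s=s$, and (a) follows.

\vskip.1cm
(b) We may assume that $v\not\equiv0$. For $x\in\M$ we define
$$
V_x=\operatorname{span}\,\{\,\F^{-j}_{f^jx}\,v(f^jx):\ j\in\Z,\ f^jx\in O\,\}.
$$
Then $\F_xV_x=V_{fx}$, and by the assumption on $v$,
\begin{equation}\label{triv}
\F^n_p|V_p=\Id\quad\text{whenever }f^np=p.
\end{equation}
The set $U$ where $\dim V_x$ takes its maximal value $k$ is open and invariant, and hence dense. Near each point of $U$, the space $V$ is spanned by $k$ of the functions above, so it is locally H\"older on $U$ with a fixed exponent $\gamma$. We may assume that $\F$ is also $\gamma$-H\"older.

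Let $q\in U\cap O$ be a periodic point of minimal period $N$. Then $Q^s\cup Q^u\subset U$. We will construct a leafwise H\"older invariant section on this set whose value at $q$ is $v(q)$.

Choose a H\"older frame $e(x):\R^k\to V_x$ near $q$, and let $g(x)=e(f^Nx)^{-1}\F^N_x\,e(x)$. This function is H\"older, and $g(q)=\Id$ by \eqref{triv}. For $x,y$ in a small ball in $W^s(q)$ centered at $q$,
$$
\|g(f^{jN}x)-g(f^{jN}y)\|\le c\,\lambda^{\gamma jN}\dist(x,y)^\gamma.
$$
Hence the products $g(f^{jN}x)\cdots g(x)$ converge to an invertible matrix which is $\gamma$-H\"older in $x$. It follows that for every $x\in W^s(q)$ the maps $\F^{jN}_x|V_x$ converge to an isomorphism $V_x\to V_q$ as $j\to\infty$. Let $s^+(x)\in V_x$ be the preimage of $v(q)$ under this isomorphism. Then $\F^N_xs^+(x)=s^+(f^Nx)$, so $s^+$ extends to an invariant section on $Q^s$, which is $\gamma$-H\"older on local stable leaves. Reversing time, we get an invariant section $s^-$ of $V$ on $Q^u$, which is $\gamma$-H\"older on local unstable leaves. Both equal $v(q)$ at $q$.

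We show that $s^+(x)=s^-(x)$ for $x\in Q^s\cap Q^u$. By invariance, we may assume that $x\in W^s(q)$. The closure of the orbit of $x$ is a compact subset of $U$, so the orthogonal projection $\pi_y$ onto $V_y$ is $\gamma$-H\"older on a neighborhood of it. Let $T_y=\F_y\pi_y$, so that $T_{f^{n-1}y}\cdots T_y=\F^n_y\pi_y$. By the convergence above and its backward analog, the maps $\F^j_x|V_x$, $j\in\Z$, and their inverses are uniformly bounded. Hence the products of the $T_y$ along all segments of the orbit of $x$ are bounded in norm by some $M\ge1$.

Let $a,b\to\infty$ so that $x'=f^{-a}x\to q$ and $f^bx\to q$, and let $n=a+b$. By \eqref{closing} there are points $p=f^np$ such that $p\to q$ and
$$
\eta=\sum_{i=0}^{n-1}\|T_{f^ip}-T_{f^ix'}\|\to0.
$$
Expanding the product along the orbit of $p$ in terms of these differences gives
$$
\|\F^n_p\pi_p-\F^n_{x'}\pi_{x'}\|\le M(e^{M\eta}-1)\to0.
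$$
By \eqref{triv}, $\F^n_p\pi_p=\pi_p\to\pi_q$. Since $s^-(x')\to v(q)$, we obtain
$$
\F^b_x\,s^-(x)=\F^n_{x'}\,s^-(x')\to v(q).
$$
Thus $s^-(x)=s^+(x)$ by the definition of $s^+$.

Now Proposition \ref{extension} yields an element of $\cS$ with value $v(q)$ at $q$. By (a), the evaluation map $\operatorname{ev}_x:\cS\to\R^m$ is injective for each $x$, and it is H\"older in $x$. So its image is a H\"older sub-bundle, and it has a left inverse which is H\"older in $x$. The image contains $v(x)$ for all periodic $x\in U\cap O$, and hence for all $x\in O$ by density. We set $s_x=\operatorname{ev}_x^{-1}v(x)$.
\QED


\subsection{Proofs of Theorems \ref{main} and \ref{open}} $\;$
\vskip.1cm

\noindent{\bf Proof of Theorem \ref{main}.}
Replacing $f$ by $f^{-1}$ if necessary, we assume that $\A$ has a H\"older stable holonomy $H$. The cocycle $\F_x(X)=\A_xX\A_x^{-1}$ on the space $\Mat_d$ of $d\times d$ matrices has the H\"older stable holonomy $X\mapsto H_{x,y}XH_{x,y}^{-1}$. Its H\"older invariant sections form the algebra
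$$
\cZ=\{\,D:\M\to\Mat_d\ \text{ H\"older}:\ D(fx)\,\A_x=\A_x\,D(x)\ \text{ for all }x\,\}.
$$
By Theorem \ref{sections}(a), evaluation at any point embeds $\cZ$ into $\Mat_d$ as a subalgebra containing $\Id$. The inverse of a matrix is a polynomial in it, so an element of $\cZ$ which is invertible at one point is invertible in $\cZ$.

Let $v(x)=\A_x^{-1}\B_x$. If $f^np=p$, then equality of the periodic data at $p$ and at $fp$ gives
$$
\B_p\,\A^n_p=\B_p\,\B^n_p=\B^n_{fp}\,\B_p=\A^n_{fp}\,\B_p=\A_p\,\A^n_p\,\A_p^{-1}\B_p.
$$
Thus $v(p)$ commutes with $\A^n_p$, that is, $\F^n_pv(p)=v(p)$. By Theorem \ref{sections}(b), there is a H\"older map $x\mapsto\zeta_x\in\cZ$ such that
$$
\B_x=\A_x\,\zeta_x(x),
$$
and each $\zeta_x$ is invertible. Using the defining relation of $\cZ$, we get
$$
\B^n_x=\A^n_x\cdot(\zeta_{f^{n-1}x}\cdots\zeta_x)(x).
$$
So for $p=f^np$ the product $\zeta_{f^{n-1}p}\cdots\zeta_p$ equals $\Id$ at $p$, and hence it is the identity of $\cZ$.

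We fix a point $x_0$ with dense orbit and identify $\cZ$ with a subalgebra of $\Mat_d$ by evaluation at $x_0$. Then $\zeta$ is a H\"older matrix cocycle with trivial periodic data. By Theorem \ref{kalinin}(a), $\zeta_x=P_{fx}P_x^{-1}$ for a H\"older map $x\mapsto P_x\in GL(d,\R)$, and we normalize it by $P_{x_0}=\Id$. Then $P_x\in\cZ$ on the orbit of $x_0$, and hence for all $x$. Regarding $P_x$ again as a section, we define the H\"older function $D(x)=P_x(x)$. It satisfies
$$
\B_x=\A_x\,P_{fx}(x)\,P_x(x)^{-1}=P_{fx}(fx)\,\A_x\,P_x(x)^{-1}=D(fx)\,\A_x\,D(x)^{-1}.
$$
Thus $D^{-1}$ is the required conjugacy. Since $D(f^nx_0)=\B^n_{x_0}(\A^n_{x_0})^{-1}$ and the orbit of $x_0$ is dense, $D$ takes values in any closed subgroup that contains the values of $\A$ and $\B$.
\QED

\vskip.3cm
\noindent{\bf Proof of Theorem \ref{open}.}
The cocycle $\F_x(X)=\A_xX\B_x^{-1}$ on $\Mat_d$ has a H\"older stable holonomy, and $\F^n_pC(p)=C(p)$ for $p=f^np\in O$. By Theorem \ref{sections}, it has a unique H\"older invariant section $s$ with $s(z)=C(z)$. The function $\det s$ is a H\"older invariant section of the scalar cocycle $\det\A/\det\B$, which also has a H\"older stable holonomy. As $\det s(z)\ne0$, Theorem \ref{sections}(a) shows that $\det s$ vanishes nowhere. Hence $s$ is a conjugacy.
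\QED


\subsection{Transport along paths}
In this subsection and the next, $\A$ and $\B$ are as in Theorem \ref{point}. Both are fiber bunched by \cite[Proposition 2.3]{S15}, so $\A$, $\B$, and $\G=\A\oplus\B$ have H\"older stable and unstable holonomies.

A {\em path} is a finite sequence of steps, each going from a point $x$ to $f^{\pm1}x$, to a point of $W^s(x)$, or to a point of $W^u(x)$. The {\em transport} $\A_\tau$ along a path $\tau$ is the composition of the corresponding values of $\A^{\pm1}$ and of its holonomies. We define $\B_\tau$ and $\G_\tau=(\A_\tau,\B_\tau)$ likewise. Transports along loops are a version of the periodic cycle functionals of \cite{KK} and of the Parry representation of \cite{CL}.

\begin{lemma}\label{loops}
Suppose that for some $a\in\M$ and $D\in GL(d,\R)$ we have $\A_\ell=D\B_\ell D^{-1}$ for all loops $\ell$ at $a$. Then $\A$ and $\B$ are $\beta$-H\"older cohomologous.
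\end{lemma}

\begin{proof}
Any $x$ is the endpoint of a path $\tau$ from $a$, and $\bar C(x)=\A_\tau D\B_\tau^{-1}$ does not depend on $\tau$. Hence $\bar C$ is a conjugacy which intertwines the holonomies. Covering $\M$ by finitely many product neighborhoods, we see that $\bar C$ and $\bar C^{-1}$ are bounded. By \eqref{hol}, $\bar C$ is uniformly $\beta$-H\"older along local stable and unstable leaves, and therefore on $\M$.
\end{proof}

Fix $a,b\in\M$ and a small $r>0$. A {\em connection} is a path from $a$ to $b$ which consists of an unstable step to a point $y\in W^u_r(a)$, then $k\ge0$ iterates of $f$ with $f^ky\in W^s_r(b)$, and then a stable step to $b$.

\begin{lemma}\label{generate}
Let $\Gamma$ be the closed subgroup of $GL(2d,\R)$ generated by the matrices $\G_\tau^{-1}\G_{\tau'}$, where $\tau$ and $\tau'$ are connections. Then $\G_\ell\in\Gamma$ for every loop $\ell$ at $a$.
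\end{lemma}

\begin{proof}
Call a path {\em admissible} if it consists of an unstable step from $a$ to a point of $W^u_r(a)$, some $i\ge0$ iterates of $f$, and an arbitrary stable step. Every $x$ is the endpoint of an admissible path. By \eqref{cont}, such a path can be continued to admissible paths ending at all nearby points, with continuously varying transport.

Let $\tau,\tau'$ be admissible paths ending at $x$. By \eqref{dense}, there are points $\tilde x$ arbitrarily close to $x$ with $f^j\tilde x\in W^s_{r/2}(b)$ for arbitrarily large $j$. Let $\tilde\tau,\tilde\tau'$ be the continuations ending at $\tilde x$. For large $j$, inserting $j$ more iterates in these paths and making the stable step to $b$ produces two connections. By (H2), their transports are $Y\G_{\tilde\tau}$ and $Y\G_{\tilde\tau'}$, where $Y=H^s_{f^j\tilde x,b}\,\G^j_{\tilde x}$. Hence $\G_{\tilde\tau}^{-1}\G_{\tilde\tau'}\in\Gamma$, and in the limit $\G_\tau^{-1}\G_{\tau'}\in\Gamma$.

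Thus $\Phi(x)=\G_\tau\Gamma$ is a well-defined continuous map from $\M$ to $GL(2d,\R)/\Gamma$. By (H1) and (H2), it is invariant under transport along stable steps, along iterates, and along unstable steps between points of the same set $f^i(W^u_r(a))$. By \eqref{dense}, every short unstable step is a limit of steps of the last kind. So $\Phi$ is invariant under short unstable steps, and by (H2) under all of them. For a loop $\ell$ at $a$ this gives $\G_\ell\Gamma=\Gamma$.
\end{proof}


\subsection{Proof of Theorem \ref{point}}
We will show that the loop transports of each cocycle are limits of conjugates of those of the other, and then that they are conjugate.

Let $\delta>0$ be small, and suppose that $\dist(f^ip,f^iz)\le\delta$ for $-m\le i\le n$. For these $i$, let $\sigma_i$ be the two-step path from $f^iz$ to $f^ip$ through $[f^iz,f^ip]=f^i[z,p]$. The transports along $\sigma_i$ and their inverses are uniformly bounded. By (H2),
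\begin{equation}\label{move}
\A^n_p=\A_{\sigma_n}\A^n_z\,\A_{\sigma_0}^{-1}\quad\text{and}\quad
\A^m_{f^{-m}p}=\A_{\sigma_0}\A^m_{f^{-m}z}\,\A_{\sigma_{-m}}^{-1},
\end{equation}
and the same holds for $\B$. The inequalities \eqref{anosov} remain true with $\nu$ and $\hat\nu$ evaluated at nearby points. Hence, for small $\delta$, both steps of $\sigma_0$ have length at most $c\max\{\nu^m_{f^{-m}z},\,1/\hat\nu^n_z\}$.

\vskip.1cm
\noindent{\it Step 1: the assumptions are symmetric.} By specification, there is $k_0$ such that for each $n$ some point $p$ of period $n+k_0$ $\delta$-shadows $z$ for $0\le i\le n$. By \eqref{move}, $K_\A(z,n)$ is comparable to $K_\A(p,n+k_0)$ uniformly in $n$, and similarly for $\B$. Since $C(p)$ and its inverse are bounded near $z$, \eqref{per} shows that $K_\B(z,n)$ and $K_\A(z,n)$ are comparable. The same argument works for negative times. So \eqref{rate} also holds for $\B$.

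\vskip.1cm
\noindent{\it Step 2: periodic orbits that follow $z$.} Take $t_j\to0$. Let $n=n_j$ and $m=m_j$ be the least positive integers with $1/\hat\nu^n_z\le t_j$ and $\nu^m_{f^{-m}z}\le t_j$. Both quantities are comparable to $t_j$. By \eqref{rate}, \eqref{bunched}, and concavity of $\omega$,
\begin{equation}\label{small}
\big(\omega(t_j)+t_j^\beta\big)\cdot\max\{K_\A(z,n_j),\,K_\A(z,-m_j)\}\to0.
\end{equation}
Passing to a subsequence, we assume that $f^{n_j}z\to a$ and $f^{-m_j}z\to b$. We define
$$
D^+_j=\A^n_z\,C_z\,(\B^n_z)^{-1}\quad\text{and}\quad D^-_j=(\A^m_{f^{-m}z})^{-1}\,C_z\,\B^m_{f^{-m}z}.
$$
These matrices may be unbounded as $j\to\infty$.

Let $\tau$ be a connection from $a$ to $b$, given by $y$ and $k$. If $r$ is small relative to $\delta$ and $j$ is large, then the periodic pseudo-orbit
$$
f^{-m}z,\ \dots,\ f^{n-1}z,\ y,\ \dots,\ f^{k-1}y
$$
is $\delta$-shadowed by the orbit of a point $p=p_j$ of period $m+n+k$, where $p$ corresponds to $z$. The whole orbit of any limit point of $f^{n_j}p_j$ stays close to that of $y$, so $f^{n_j}p_j\to y$ by expansivity. Let $\tau_j$ be the path from $f^nz$ to $f^{-m}z$ which consists of $\sigma_n$, then $k$ iterates, and then $\sigma_{-m}$ reversed. By continuity of the holonomies, $\G_{\tau_j}\to\G_\tau$. By \eqref{move} and \eqref{per},
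$$
\A^m_{f^{-m}z}\,\A_{\tau_j}\,\A^n_z=C'\,\B^m_{f^{-m}z}\,\B_{\tau_j}\,\B^n_z\,(C')^{-1},
\quad\text{where }C'=\A_{\sigma_0}^{-1}C(p)\B_{\sigma_0}.
$$
By \eqref{hol} and the assumption on $C(p)$, we have $C'=(\Id+R)C_z$ with $\|R\|\le c(\omega(t_j)+t_j^\beta)$. We rewrite the last equation as
$$
\A_{\tau_j}=\big[(\A^m_{f^{-m}z})^{-1}(\Id+R)\A^m_{f^{-m}z}\big]\,
D^-_j\B_{\tau_j}(D^+_j)^{-1}\,
\big[\A^n_z(\Id+R)^{-1}(\A^n_z)^{-1}\big].
$$
Both brackets tend to $\Id$ by \eqref{small}. Therefore
\begin{equation}\label{limit}
D^-_j\,\B_{\tau_j}\,(D^+_j)^{-1}\to\A_\tau.
\end{equation}

\vskip.1cm
\noindent{\it Step 3: limits of conjugates.} Let $\xi_j$ be the short two-step path from $a$ to $f^{n_j}z$, so that $\G_{\xi_j}\to\Id$, and let $D_j=D^+_j\B_{\xi_j}$. For connections $\tau,\tau'$, consider the loop $\ell_j$ at $a$ which follows $\xi_j$ and $\tau'_j$, and returns along $\tau_j$ and $\xi_j$ reversed. By \eqref{limit},
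\begin{equation}\label{limit2}
\G_{\ell_j}\to\G_\tau^{-1}\G_{\tau'}\quad\text{and}\quad D_j\B_{\ell_j}D_j^{-1}\to\A_\tau^{-1}\A_{\tau'}.
\end{equation}

Let $\cR\subset\Mat_d\oplus\Mat_d$ be the algebra spanned by the transports $\G_\ell$ along all loops at $a$. We write its elements as $g=(g^\A,g^\B)$. Consider the set of $g\in\cR$ for which there are $g_j\in\cR$ with $g_j\to g$ and $D_jg_j^\B D_j^{-1}\to g^\A$. This set is a subalgebra, and so it is closed. By \eqref{limit2} it contains all $\G_\tau^{-1}\G_{\tau'}$, and hence it equals $\cR$ by Lemma \ref{generate}. Let $g^1,\dots,g^l$ be a basis of $\cR$. The corresponding elements $g^1_j,\dots,g^l_j$ converge to this basis. So for large $j$ they form a basis, and the coordinates of a fixed $g$ in it converge to those in $g^1,\dots,g^l$. It follows that
\begin{equation}\label{degen}
D_j\,g^\B D_j^{-1}\to g^\A\quad\text{for every }g\in\cR.
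\end{equation}

\vskip.1cm
\noindent{\it Step 4: conclusion.} Let $\Omega_\A$ and $\Omega_\B$ be the orbits of the tuples $((g^i)^\A)_{i\le l}$ and $((g^i)^\B)_{i\le l}$ under simultaneous conjugation by $GL(d,\R)$. By \eqref{degen}, $\Omega_\A\subset\overline{\Omega_\B}$. By Step 1 we can interchange the cocycles, so also $\Omega_\B\subset\overline{\Omega_\A}$. Both orbits are semialgebraic, and a non-empty semialgebraic set $\Omega$ satisfies $\dim(\overline\Omega\setminus\Omega)<\dim\Omega$ \cite[Proposition 2.8.13]{BCR}. If the orbits were distinct, each would thus have smaller dimension than the other. Hence they coincide, and Lemma \ref{loops} completes the proof.
\QED


\section{Examples: proof of Proposition \ref{sharp}}\label{examples}

\subsection{The fiber bunching threshold}
Let $f$ be the shift on $\{0,1\}^\Z$. Choose $a$ with $\nu^{-1}<a^2<\nu^{-\kappa}$, and set $\rho=a^2\nu>1$. For a small $\eta>0$, let
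$$
D_0=D_1^{-1}=\begin{pmatrix}a^{-1}&0\\0&a\end{pmatrix},\quad
J=\begin{pmatrix}\cosh\eta&\sinh\eta\\ \sinh\eta&\cosh\eta\end{pmatrix},\quad
U_{n,m}=\begin{pmatrix}1&\eta\nu^{\min\{n,m\}}\\0&1\end{pmatrix}.
$$
We set $\A_x=D_{x_0}$ if $x_{-1}=x_0$, and $\A_x=D_0J$ on $Y=\{x:x_{-1}x_0=10\}$. If $x_{-1}x_0=01$, we set $\A_x=D_1U_{n,m}$, where $n,m\le\infty$ are the lengths of the runs of zeros and ones that meet at this place. Then $\A$ is Lipschitz, and $K_\A(x,1)\le\nu^{-\kappa}$ for small $\eta$.

A non-constant periodic sequence is a concatenation of {\em blocks} $0^n1^m$, and its orbit visits $Y$ at the start of each block. The product of $\A$ over a block is $P_{n,m}J$, where $P_{n,m}=D_1^mU_{n,m}D_0^n$. We describe the line through $(t,1)$ by the coordinate $t$ and use the distance $|\log(t/t')|$ on $(0,\infty)$. The matrix $J$ maps $[0,\infty]$ onto $I=[\tanh\eta,\coth\eta]$ and is a uniform contraction of $(0,\infty)$. The map
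$$
P_{n,m}(t)=a^{2m}\big(a^{-2n}t+\eta\nu^{\min\{n,m\}}\big)
$$
does not increase distances. On $I$ it contracts by a factor $c\rho^{-n}$ and takes values in $[\eta\rho^m,\infty)$, where $J$ contracts by a factor $c\rho^{-m}$. Hence $JP_{n,m}:I\to I$ contracts by $\theta^{n+m}$ for some $\theta<1$. So the return matrix at each non-constant periodic point $p$ is hyperbolic. We denote its expanded and contracted lines by $E^+(p)$ and $E^-(p)$. For $p\in Y$, the coordinate of $JE^+(p)$ lies in $I$ and is obtained by composing the maps $JP_{n,m}$ over the past blocks.

We claim that $E^+$ is H\"older on the periodic points in $Y$. Suppose that two of them agree in positions $-k,\dots,-1$. This word consists of a terminal segment of a block, of length $j$, followed by common complete blocks. If the segment contains at least $j/2$ ones, then for both points the map $JP_{n,m}$ of this block sends $I$ into the $c\rho^{-j/2}$-neighborhood of $J(\infty)$. Otherwise $m$ is the same for both points, $n>j/2>m$, and $P_{n,m}(t)=\eta\rho^m(1+O(\rho^{-j/2}))$ on $I$. In both cases the two lines are at distance at most $c\,\theta^{k-j}\rho^{-j/2}$, which proves the claim.

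With $S=\operatorname{diag}(1,-1)$ we have $(P_{n,m}J)^{-1}=SJP_{m,n}S$. So the same argument shows that $E^-$ is H\"older on the periodic points in $Y$, with coordinate in $-I$. In particular, $E^+$ and $E^-$ are uniformly transverse there. Let $R(p)$ be the matrix equal to $\pm\Id$ on $E^\pm(p)$. Its restriction to the periodic points in $Y$ extends to a H\"older function on $Y$.

Fix $\mu<1$ with $\mu^2>\nu$. Let $\psi(x)=\mu^l$, where $l\le\infty$ is the length of the block containing position $-1$. Both $\psi$ and $\psi\circ f$ are H\"older on $Y$, and they coincide off $Y$. We define a H\"older $SL(2,\R)$-valued cocycle by
$$
\B_x=\A_x\exp\big((\psi(fx)-\psi(x))R(x)\big)\ \text{ for }x\in Y,\qquad\B_x=\A_x\ \text{ for }x\notin Y.
$$
On non-constant periodic orbits, $\B_x=G(fx)\A_xG(x)^{-1}$ with $G=\exp(\psi R)$. Since $G(p)$ commutes with the return matrix of $\A$, and the fixed points lie outside $Y$, the periodic data of $\A$ and $\B$ are equal.

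Suppose that $\B_x=C(fx)\A_xC(x)^{-1}$ with continuous $C$. Consider the periodic orbit formed by the two blocks $0^n1^n$ and $0^{2n}1^{2n}$. Along it, $G^{-1}C$ conjugates $\A$ to itself. Hence $C$ acts on $E^\pm$ as multiplication by $c_\pm e^{\pm\psi}$, where $c_\pm$ are constant along the orbit and bounded away from zero uniformly in $n$. In the middle of a block $0^k1^k$, the coordinates of $E^+$ and $E^-$ are $O(a^{-2k})$ and $-\eta\nu^k+O(a^{-2k})$. So the angle between these lines is $O(\nu^k)$. As $C$ is bounded, its two eigenvalues there differ by $O(\nu^k)$. Taking $k=n$ and $k=2n$, we get
$$
e^{2\mu^{2n}}+O(\nu^n)=c_-/c_+=e^{2\mu^{4n}}+O(\nu^{2n}).
$$
This is impossible for large $n$, since $\mu^2>\nu$. This proves (a).


\subsection{A continuous conjugacy of the periodic data}
We begin with an affine cocycle whose invariant section is discontinuous only on a given periodic orbit $\cO$. Take points $x_1,x_2\notin\cO$ on different orbits homoclinic to $\cO$. Let $\varphi(x)=\e\dist(x,\cO)$, let $\psi(x)$ be the distance from $x$ to the orbit of $x_1$, and consider the equation
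\begin{equation}\label{schr}
h(fx)-2h(x)+h(f^{-1}x)=\varphi(x)\,\big(h(x)-\psi(x)\big).
\end{equation}
It can be written as $h=Ph+\psi\cdot(1-P1)$, where $Pg=(g\circ f+g\circ f^{-1})/(2+\varphi)$. The number $P^n1(x)$ is the probability that the simple random walk along the orbit of $x$, killed at $y$ with probability $\varphi(y)/(2+\varphi(y))$, survives $n$ steps. By recurrence of the walk, $P^n1$ decreases to zero on $\M\setminus\cO$, and the convergence is locally uniform by Dini's theorem. Hence every bounded solution of $g=Pg$ vanishes off $\cO$. Also, the series
$$
h=\sum_{n\ge0}P^n\big(\psi\cdot(1-P1)\big),
$$
whose $n$-th tail is at most $\max\psi\cdot P^n1$, gives a bounded solution of \eqref{schr} which is continuous on $\M\setminus\cO$. It is zero on the orbit of $x_1$ and positive on the orbit of $x_2$.

We claim that \eqref{schr} has no continuous solution on $\M$. Such a solution would equal $h$ off $\cO$. It would vanish on the orbit of $x_1$ and hence on $\cO$, so that $h_k=h(f^kx_2)\to0$ as $k\to\infty$. Since $\varphi(f^kx_2)$ decays exponentially, summing \eqref{schr} twice gives, for all large $k$,
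$$
h_k=\sum_{j>k}(j-k)\,\varphi(f^jx_2)\big(h_j-\psi(f^jx_2)\big)\le\tfrac12\,\sup_{j>k}h_j.
$$
This forces $h_k=0$ for large $k$, a contradiction.

Now let
$$
T(x)=\begin{pmatrix}2+\varphi(x)&-1\\1&0\end{pmatrix},\quad
u(x)=\begin{pmatrix}-\varphi(x)\psi(x)\\0\end{pmatrix},\quad
v(x)=\begin{pmatrix}h(x)\\h(f^{-1}x)\end{pmatrix}.
$$
Then $v\circ f=Tv+u$ on $\M$, and $v$ is continuous off $\cO$. By the above, if $t\in\R$ and a continuous $\xi:\M\to\R^2$ satisfy $\xi\circ f=T\xi+tu$, then $t=0$ and $\xi=0$.

We carry out this construction for two different periodic orbits $\cO_0$ and $\cO_1$, obtaining $T_i,u_i,v_i$ for $i=0,1$. For $\xi_0,\xi_1\in\R^2$ and $t=(t_0,t_1)\in\R^2$, we define
$$
\begin{aligned}
\A_x(\xi_0,\xi_1,t)&=\big(T_0(x)\xi_0+t_0u_0(x),\ T_1(x)\xi_1+t_1u_1(x),\ t\big),\\
\B_x(\xi_0,\xi_1,t)&=\big(T_0(x)\xi_0+t_0u_0(x),\ T_1(x)\xi_1+t_0u_1(x),\ t\big).
\end{aligned}
$$
These Lipschitz cocycles converge uniformly to a constant unipotent one as $\e\to0$, so they are fiber bunched for small $\e$. The constant vector $(0,0,(0,1))$ is an invariant section of $\B$. For a continuous invariant section of $\A$, the component $t$ is constant by transitivity, and hence the section is zero. So $\A$ and $\B$ are not continuously cohomologous.

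Choose a continuous map $\Theta:\M\to SO(2)$ such that $\Theta=\Id$ near $\cO_0$ and $\Theta(t_0,t_1)=(-t_1,t_0)$ near $\cO_1$. Writing $t'=\Theta(x)t$, we set
$$
C(x)(\xi_0,\xi_1,t)=\big(\xi_0+(t'_0-t_0)v_0(x),\ \xi_1+(t'_1-t_0)v_1(x),\ t'\big).
$$
The coefficient of $v_i$ vanishes near $\cO_i$, so $C:\M\to GL(6,\R)$ is continuous. Let $p=f^np$. We use the coordinates $(\xi_i-t_iv_i(p),\,t)$ for $\A$ and $(\xi_i-t_0v_i(p),\,t)$ for $\B$. In these coordinates $\A^n_p$ and $\B^n_p$ are the same block diagonal matrix, with third block $\Id$, and $C(p)$ is $\Id\oplus\Id\oplus\Theta(p)$. Hence \eqref{per} holds. This proves (b).


\subsection{The rate at one point}
This example is a symbolic version of the triangular examples in \cite{PW,S13}. Let $f$ be the shift on $\{0,1,2\}^\Z$, and let $\mu=\nu^\alpha$. Set $(a_0,u_0)=(1,0)$, $(a_1,u_1)=(\mu,0)$, and $(a_2,u_2)=(\mu,1)$, and define
$$
\A_x=\begin{pmatrix}a_{x_0}&u_{x_0}\\0&1\end{pmatrix},\quad
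\B_x=\begin{pmatrix}a_{x_0}&0\\0&1\end{pmatrix},\quad
C(x)=\begin{pmatrix}1&v(x)\\0&1\end{pmatrix},
$$
where $v(x)=\sum_{j\ge1}a_{x_{-1}}\cdots a_{x_{-j+1}}u_{x_{-j}}$. Then $0\le v\le(1-\mu)^{-1}$, and $C$ is a bounded conjugacy. In particular, \eqref{per} holds, and both cocycles have distortion at most $c\mu^{-|n|}$, so they are fiber bunched with $\beta=1$. At the fixed point $z=(\dots111\dots)$ we have $v(x)\le c\dist(x,z)^\alpha$ and $K_\A(z,n)=\mu^{-|n|}$. Thus the sequences in \eqref{rate} are constant for $\omega(t)=ct^\alpha$.

A continuous conjugacy would map the invariant section $(0,1)$ of $\B$ to a non-zero continuous invariant section $(h,t)$ of $\A$, with constant $t$. The bounded function $w=h-tv$ satisfies $w(fx)=a_{x_0}w(x)$. So it vanishes on the dense set of sequences with infinitely many non-zero symbols in the past. Consider the two sequences with $x_i=0$ for $i\ge-n$ and with $x_i=1$, respectively $x_i=2$, for $i<-n$. They have the same limit as $n\to\infty$, while $v$ equals $0$ on the first and $(1-\mu)^{-1}$ on the second. Hence $t=0$, and then $h=0$. This contradiction proves (c).
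\QED


\end{document}
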